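\documentclass[12pt]{iopart}

\begin{document}

\title[]{Exact efficiency limits for producing polar molecular Bose-Einstein condensates via R-type and general multilevel photoassociation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best efficiency of the all-optical ``$R$-type'' conversion of two atomic condensates into ground-state molecules. Within the mean-field model, the maximum yield at a given photoassociation (PA) fluence is found in closed form, together with resonant pulses that attain it exactly. The optimization covers all pulse shapes, phases, chirps and durations. When the PA laser must be weak, a different and lower optimum applies. We obtain it for an arbitrary network of decaying molecular levels, and for the $R$-type scheme we add two-sided bounds at finite power. With the KRb parameters of the original proposal, the yield rises from about 85\% to 90\% with no increase in any peak power or in PA fluence, and no pulse sequence of that fluence reaches 90.5\%.
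\end{abstract}

\pacs{03.75.Mn, 05.30.Jp, 32.80.Qk}
\maketitle

\section{Introduction}

Quantum gases of polar molecules combine long-range interactions with a rich internal structure, and are of interest for many-body physics, quantum information and precision measurement \cite{Carr}. They are usually assembled from atoms by a Feshbach resonance followed by stimulated Raman adiabatic passage (STIRAP) \cite{Ni}, and evaporation of such a gas has produced a molecular condensate \cite{Bigagli}. An all-optical alternative is to convert atomic condensates directly by coherent photoassociation (PA) \cite{Mackie00,Drummond}. Its main obstacle is the laser power required by the weak free-bound transition.

Several schemes have been designed to lower this power. Qian, Zhou, Zhang and Zhang \cite{Rtype} proposed the ``$R$-type'' passage. Atoms are associated into a long-lived level $|m\rangle$, pumped to a short-lived level $|e\rangle$ and dumped to the ground state $|g\rangle$. Following a quasi-dark state with chirped pulses, they found numerically an efficiency above 85\% at about 513 W/cm$^2$. Longer chains of levels \cite{Chain}, slow frequency sweeps \cite{Phou} and inverse engineering \cite{Dorier,Dou} have also been studied. These works assess particular families of pulses and leave open how much better one could do.

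Optimal control has answered this question in two neighbouring settings. For nonlinear two- and three-level conversion without decay, the minimum time and energy are known \cite{Chen,Zhu}. For linear chains with decay, Yuan \textit{et al} \cite{Yuan}, building on \cite{Khaneja}, showed that two consecutive lossy levels impose a ceiling on the efficiency. They solved the resonant four-level case with unlimited first and last fields, and gave comparison bounds for longer chains. Related bounds follow from semidefinite programming \cite{Stefanatos}, and the same ceiling governs power transfer between two lossy resonators \cite{Karalis}. In photoassociation, however, the first field is the scarce resource, and its effect weakens as the atoms are used up.

In the present work we treat the nonlinearity, the decays and the cost of the PA field together. We obtain the exact $R$-type optimum at fixed PA fluence (theorem 1), the exact weak-PA optimum for any network of decaying levels (theorem 2), and explicit bounds at finite PA power (theorem 3). The known ceiling appears as the limit of infinite fluence. Our tools are storage functions \cite{Willems}, convex duality in the spirit of \cite{Stefanatos}, and inverse engineering as in \cite{Dorier}.

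Section 2 sets up the model and section 3 derives the efficiency theorems. Section 4 gives the low-power pulses and evaluates the formulas for KRb. Section 5 is a summary, and two appendices complete the constructions.

\section{Model and population balance}

We consider uniform atomic condensates with amplitudes $a_1,a_2$, molecular levels $x_1,\dots,x_L$ with decay rates $\gamma_j>0$, and a stable target $z$. The mean-field equations are
\begin{eqnarray}
\dot a_{1,2}&=&i\Delta_{a_{1,2}}a_{1,2}-k^*a_{2,1}^*x_1,\label{e1}\\
\dot x_j&=&(i\Delta_j-\gamma_j)x_j+\delta_{j1}ka_1a_2+\sum_i c_{ij}x_i-\delta_{jL}d^*z,\label{e2}\\
\dot z&=&i\Delta_g z+d\,x_L .\label{e3}
\end{eqnarray}
Here $k(t)$ is the PA coupling and $d(t)$ is the dump coupling, on which we impose no limit. The bound-bound links form a connected graph. Each link has its own laser, with $c_{ji}=-c_{ij}^*$ and $|c_{ij}(t)|\le p_{ij}$. The real shifts $\Delta$ may depend on time and on the populations, so they include both chirps and elastic collisions.

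As $t\to-\infty$ only atoms are present, with $|a_1|^2=1$ and $|a_2|^2=1+b$, $b\ge0$. The efficiency $\eta$ is the final value of $|z|^2$. Writing $\gamma\equiv\gamma_1$, we measure the PA fluence by the dimensionless \textit{exposure}
\begin{equation}
A=\frac1\gamma\int|k|^2dt .
\end{equation}

Let $n=|a_1|^2$, $P_j=|x_j|^2$, $Z=|z|^2$ and $f(n)=n(n+b)$. Define the currents $J_0=2{\rm Re}(ka_1a_2x_1^*)$, $J_{ij}=2{\rm Re}(c_{ij}x_ix_j^*)=-J_{ji}$ and $J_g=2{\rm Re}(dx_Lz^*)$. Then
\begin{eqnarray}
\dot n=-J_0,\quad \dot Z=J_g,\quad \dot P_j=\delta_{j1}J_0+\sum_iJ_{ij}-\delta_{jL}J_g-2\gamma_jP_j,\label{bal}\\
|J_0|\le2|k|\sqrt{f(n)P_1},\qquad |J_{ij}|\le2p_{ij}\sqrt{P_iP_j}.\label{cs}
\end{eqnarray}
Summing (\ref{bal}) shows that $n,P_j\le1$ and $2\sum_j\gamma_j\int P_j\,dt\le1$. All our upper bounds use only (\ref{bal}) and (\ref{cs}), so they hold for every choice of phases and shifts.

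Conversely, suppose that positive populations and currents obey (\ref{bal}). Then the square roots of the populations solve (\ref{e1})--(\ref{e3}) with all $\Delta=0$ and
\begin{equation}
k=\frac{J_0}{2\sqrt{fP_1}},\qquad c_{ij}=\frac{J_{ij}}{2\sqrt{P_iP_j}},\qquad d=\frac{J_g}{2\sqrt{P_LZ}}.\label{inv}
\end{equation}
Collisional shifts along such a trajectory are known in advance and can be cancelled by chirps \cite{Dorier,Ling}. Our pulses will have exponential tails. Without collisions, the linear part of the equations is dissipative and the nonlinear part has an integrable Lipschitz constant $O(|k|)$. By Gronwall's inequality the tails can then be cut with an arbitrarily small change of $\eta$.

The $R$-type model of \cite{Rtype} is the case $L=2$, $b=0$, $\gamma=\gamma_m$, $\gamma_2=\gamma_e$. In the notation of that paper,
\begin{eqnarray*}
(a_{1,2},x_1,x_2,z)=\sqrt2\,(\psi_{0_{1,2}},-i\psi_m,-\psi_e,i\psi_g),\\
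k=\Omega_{PA}/\sqrt8,\qquad c_{12}=\Omega_p/2,\qquad d=\Omega_d/2 .
\end{eqnarray*}
With $p=p_{12}$ we introduce
\begin{eqnarray}
C=\frac{p^2}{\gamma\gamma_e},\quad q=\sqrt{1+C},\quad \Gamma=q\gamma,\quad \mu=1+\frac2C,\quad s=\frac{2q}{C},\\
\eta_\infty=\mu-s=\frac1{\mu+s}=\frac{q-1}{q+1}.\label{ceil}
\end{eqnarray}
For a constant pump $c_{12}=p$, all $\Delta=0$ and real $y=x_1$, $w=x_2$, the first equations read
\begin{equation}
\dot n=-2kny,\qquad \dot y=kn-\gamma y-pw.\label{real}
\end{equation}
The remaining two are satisfied, provided that $wF>0$, by
\begin{equation}
F=py-\gamma_ew-\dot w,\qquad z^2=2\int_{-\infty}^twF\,dt',\qquad d=F/z.\label{dump}
\end{equation}

\section{Efficiency theorems}

\subsection{Fixed PA fluence}

We first place no limit on the PA peak. For $u>0$ let $\alpha\in(\eta_\infty,1/\mu)$ solve
\begin{equation}
\frac{2\mu\alpha-\alpha^2-1}{\alpha(\mu-\alpha)}=\frac{u}{e^u-1},\label{alpha}
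\end{equation}
and define $\Psi(A)$ parametrically by
\begin{equation}
A=\frac{C(\mu-\alpha)u^2}{4(1-e^{-u})},\qquad \Psi=\alpha\left[1-\left(1+\frac u2\right)e^{-u}\right].\label{Psi}
\end{equation}
The left side of (\ref{alpha}) equals $1-(1/\alpha-\mu)/(\mu-\alpha)$ and increases from 0 to 1 on the stated interval. Hence $\alpha$ is unique and decreases with $u$, while $A$ increases from 0 to $\infty$.

\medskip\noindent\textbf{Theorem 1.} \textit{In the $R$-type model, every pulse sequence of exposure at most $A$ has $\eta\le\Psi(A)$. If $u\le\gamma_e/\gamma_m$, equality is attained by bounded resonant pulses with a constant pump.}\medskip

To prove the bound, we note that for any $\alpha\le1$, (\ref{cs}) and maximization over $P_2$ give
\begin{eqnarray}
(1-\alpha)J_{12}-2\alpha\gamma P_1-2\gamma_eP_2\le-\gamma\kappa P_1,\label{key}\\
\kappa=2\alpha-\frac C2(1-\alpha)^2=\frac C2\left[s^2-(\mu-\alpha)^2\right]=\frac C2(2\mu\alpha-\alpha^2-1).\label{kappa}
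\end{eqnarray}
The left side of (\ref{key}) is the time derivative of $\alpha(n+P_1)+P_2+Z$. Therefore $Z\le\alpha(1-n)-\gamma\kappa\int P_1dt$ at all times. For $\zeta=\ln(1/n)$, the first inequality in (\ref{cs}) and the Cauchy-Schwarz inequality give
\begin{equation}
\zeta\le2\int|k|\sqrt{P_1}\,dt\le2\left(\gamma A\int P_1dt\right)^{1/2}.\label{log}
\end{equation}
Now take $\alpha$ from (\ref{alpha}), so that $\kappa>0$. We obtain
\begin{equation}
Z\le\alpha(1-e^{-\zeta})-\frac{\kappa\zeta^2}{4A}.
\end{equation}
The right side is concave in $\zeta$. Equations (\ref{alpha}) and (\ref{Psi}) imply $\alpha e^{-u}=\kappa u/(2A)$, so its maximum lies at $\zeta=u$ and equals $\Psi(A)$.

Equality in (\ref{key}) and (\ref{log}) requires both $w$ and $k$ to be proportional to $y$. With $G=\gamma C(\mu-\alpha)/2$ and $\omega=Gu/(1-e^{-u})$, we therefore set
\begin{eqnarray}
y^2=1-e^{-\zeta}-(1-e^{-u})\frac\zeta u,\qquad \dot\zeta=2\omega y^2,\label{fast1}\\
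n=e^{-\zeta},\qquad k=\omega y,\qquad w=\frac{(1-\alpha)p}{2\gamma_e}\,y.\label{fast2}
\end{eqnarray}
The function $y^2(\zeta)$ is concave with simple zeros at $0$ and $u$. Thus $\zeta$ runs from 0 to $u$ as $t$ runs over the real line, and $k$ has exponential tails. Differentiation gives $\dot y=(\omega n-G)y$. Since $\gamma y+pw=Gy$, this is (\ref{real}). The exposure is $\omega u/(2\gamma)=A$.

It remains to check the dump. We have $F=(R+G-\omega n)w$, where $R=\gamma_e(1+\alpha)/(1-\alpha)>q\gamma_e$. Also $g\equiv\omega-G<Gu<q\gamma u$. Hence $u\le\gamma_e/\gamma$ implies $g<R$ and $F>0$. From $\dot w\le gw$ we get $z^2=2R\int w^2dt-w^2\ge(R/g-1)w^2$, so
\begin{equation}
d^2\le\frac{g(R+G)^2}{R-g}.\label{dfast}
\end{equation}
Every inequality in the bound is now an equality, which proves the theorem.

For large $A$, equations (\ref{alpha}) and (\ref{Psi}) give $\eta_\infty-\Psi\sim\eta_\infty\exp(-\sqrt{2A/q})$. The limit $\eta_\infty$ is the ceiling of \cite{Yuan,Khaneja}. The optimal pulse, however, is short and intense, which is the opposite of what a power-limited experiment can supply.

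\subsection{Weak PA in an arbitrary network}

Let $\eta(A,k_0)$ be the supremum of the efficiency over all pulses with exposure at most $A$ and $|k|\le k_0$. We now allow any $L$, any connected graph and any imbalance $b$.

The answer is governed by a stationary problem. Let $\mathcal C$ be the convex set of variables $X_j\ge0$, $I_0$ and $I_{ij}=-I_{ji}$ such that
\begin{equation}
|I_0|\le2\sqrt{\gamma X_1},\qquad |I_{ij}|\le2p_{ij}\sqrt{X_iX_j}.
\end{equation}
We call a point of $\mathcal C$ \textit{balanced} if $\delta_{j1}I_0+\sum_iI_{ij}=2\gamma_jX_j$ for all $j\ne L$. Its output is $Q=I_0-2\sum_j\gamma_jX_j$. We define
\begin{equation}
h(\lambda)=\sup\{Q-\lambda I_0:\ \mbox{balanced points of }\mathcal C\}.\label{h}
\end{equation}
This is a finite-dimensional convex program.

We need a few properties of $h$. It is convex, and $Q\le I_0-I_0^2/2$ gives
\begin{equation}
0\le h(\lambda)\le(1-\lambda)^2/2 .\label{hb}
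\end{equation}
There is also a balanced interior point with $Q>0$. To find one, take a spanning tree rooted at level 1, with depths $D_j$. Put $X_j=\epsilon^{D_j+1}$ and $Q=\epsilon^L$, and let the tree alone carry the currents. The current into level $j$ is $O(\epsilon^{D_j+1})$, whereas its limit is of order $\epsilon^{D_j+1/2}$, so all inequalities are strict for small $\epsilon$.

It follows that $h(0)>0$ and that $h$ decreases strictly until it reaches zero, at a point $\eta_\infty\le1$. We show below that this agrees with (\ref{ceil}) for $L=2$. For $E>0$ let
\begin{eqnarray}
\lambda_E(n)=\min\{\lambda\in[0,1]:f(n)h(\lambda)\le E\},\\
\Phi(A)=\inf_{E>0}\left[EA+\int_0^1\lambda_E(n)\,dn\right].\label{Phi}
\end{eqnarray}

\medskip\noindent\textbf{Theorem 2.} \textit{For every network and all $A,k_0>0$,}
\begin{equation}
\Phi(A)\le\eta(A,k_0)\le\eta_\infty,\qquad \lim_{k_0\to0}\eta(A,k_0)=\Phi(A).
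\end{equation}
\textit{The value $\Phi(A)$ is approached by resonant pulses with an arbitrarily weak dump, and $\Phi(A)\to\eta_\infty$ as $A\to\infty$.}\medskip

The lower bound is constructed in appendix A. For the upper bounds, introduce multipliers $\alpha_j$ with $\alpha_L=1$, and the Lagrangian of (\ref{h}),
\begin{equation}
\mathcal L=(\alpha_1-\lambda)I_0+\sum_{i<j}(\alpha_j-\alpha_i)I_{ij}-2\sum_j\alpha_j\gamma_jX_j .
\end{equation}
Its supremum over $\mathcal C$, denoted $H(\alpha,\lambda)$, is jointly convex. A convex program with finite value, affine equality constraints and a feasible interior point has an optimal multiplier (\cite{Rock}, theorem 28.2). Hence $\min_\alpha H(\alpha,\lambda)=h(\lambda)$ is attained. Finiteness of $H$ forces $\alpha_j\ge0$.

Put $\rho=|k|^2f(n)/\gamma$. By (\ref{cs}), the actual populations and currents satisfy $(P,J)/\rho\in\mathcal C$, so that
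\begin{equation}
\mathcal L(P,J)\le\rho H(\alpha,\lambda).\label{LH}
\end{equation}
This also holds when $\rho=0$ and $H$ is finite, because every positive multiple of $(P,J)$ then lies in $\mathcal C$. For Lipschitz functions $\alpha_j(n)\ge0$ and $\lambda(n)\ge0$, consider
\begin{equation}
V=Z+\sum_j\alpha_j(n)P_j+\int_0^n\lambda(n')\,dn'\ \ge Z.\label{V}
\end{equation}
Equation (\ref{bal}) gives, for almost every $t$,
\begin{equation}
\dot V=\mathcal L(P,J)-J_0\sum_j\alpha_j'(n)P_j.\label{Vdot}
\end{equation}
The constant choice $\lambda=\eta_\infty$, with its optimal multiplier, has $H=0$. Then $V$ cannot increase, and $\eta\le\eta_\infty$.

Next fix $E$ and an integer $M$, and let $n_i=\min(i/M,1)$. At the node $n_i$ take $\lambda=\lambda_E(n_{i+1})$ and its optimal multiplier, and interpolate linearly between nodes. Since $\lambda_E$ is nondecreasing and $H$ is convex, on $[n_i,n_{i+1}]$ we have $H\le h(\lambda_E(n_{i+1}))$. Hence $f(n)H\le E$ everywhere. Moreover $\int_0^1\lambda\,dn\le\int_0^1\lambda_E\,dn+2/M$.

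Let $K=\max|\alpha_j'|$, which does not depend on the pulses. We integrate (\ref{Vdot}) using (\ref{LH}), $|J_0|\le2k_0\sqrt{f(1)}$ and $\int\sum_jP_j\,dt\le1/(2\min_j\gamma_j)$. The result is
\begin{equation}
\eta\le EA+\int_0^1\lambda_E\,dn+\frac2M+\frac{Kk_0\sqrt{f(1)}}{\min_j\gamma_j}.
\end{equation}
Letting $k_0\to0$, then $M\to\infty$, and minimizing over $E$ gives the claimed limit. Finally, (\ref{Phi}) implies $\Phi(A)\ge\min(EA,\int\lambda_Edn)$ for every $E$, and $\lambda_E(n)\to\eta_\infty$ as $E\to0$. Thus $\Phi(\infty)=\eta_\infty$.

Theorem 2 says that at low power only the product of PA intensity and duration matters. It applies, for example, to the chain of \cite{Chain}, which has $L=5$. The upper bound in (\ref{hb}) is attained for $L=1$. Consequently, in this limit no arrangement of intermediate lasers outperforms a ``$\Lambda$-type'' scheme with the same first level.

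The ceiling is easily extracted, since $H=0$ forces $\alpha_1=\lambda$. For a chain with $L=3$, let $C_j=p_{j,j+1}^2/(\gamma_j\gamma_{j+1})$. The condition $H=0$ becomes $4\alpha_2\ge C_1(\alpha_2-\lambda)^2/\lambda+C_2(1-\alpha_2)^2$. Its discriminant in $\alpha_2$ shows that $\eta_\infty$ is given by (\ref{ceil}) with $C=C_1C_2/(1+C_1+C_2)$.

Because $\alpha_1=\lambda$, the proof of the ceiling does not use the bound on $J_0$. The bound on $J_{ij}$ is a Cauchy-Schwarz inequality that also holds for quantum expectation values. The ceiling therefore survives traps, quantum fluctuations and dissociation into noncondensate modes.

\subsection{Finite PA power}

We return to the $R$-type model. In (\ref{h}) write $\gamma X_1=v^2$ and $I_0=2v\theta$ with $|\theta|\le1$. Balance gives $I_{12}=2v(\theta-v)$, and the smallest allowed $X_2$ leaves
\[
Q-\lambda I_0=2v\theta(1-\lambda)-2v^2-2(\theta-v)^2/C .
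\]
For $0\le\lambda<\mu-s$ the maximum is at $\theta=1$, and for $\mu-s\le\lambda\le1$ it is zero. In the first range it can be written as
\begin{equation}
\lambda=\mu-s\cosh\xi,\qquad h=\frac2C\sinh^2\xi,\qquad v=\frac{\cosh\xi}{q},\label{par}
\end{equation}
with $0<\xi\le\xi_1\equiv\ln q$.

For $E=(2/C)\sinh^2\xi_0$, the function $\lambda_E(n)$ corresponds to $n\sinh\xi=\sinh\xi_0$. It vanishes once $\xi$ reaches $\xi_1$. Integration by parts gives
\[
\int_0^1\lambda_E\,dn=\mu-s\cosh\xi_0-s(\xi_1-\xi_0)\sinh\xi_0 .
\]
Minimizing in (\ref{Phi}), we find
\begin{eqnarray}
A=\frac{q(\xi_1-\xi_0)}{2\sinh\xi_0},\label{Axi}\\
\Phi=\eta_\infty-s\left[\cosh\xi_0-1+\frac{\xi_1-\xi_0}2\sinh\xi_0\right].\label{PhiR}
\end{eqnarray}
For large $A$, $\eta_\infty-\Phi\sim q^2\ln^2q/(2CA)$. A weak PA field thus approaches the ceiling only algebraically, in contrast to $\Psi$.

\medskip\noindent\textbf{Theorem 3.} \textit{In the $R$-type model, if $\varepsilon=k_0/\Gamma\le1/4$, then}
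\begin{equation}
\Phi(A)\le\eta(A,k_0)\le\Phi(\sigma A),\qquad \sigma=\frac{1-3\varepsilon}{1-3\varepsilon-2\varepsilon^2}.
\end{equation}

Only the upper bound is new. In (\ref{V}) take $\lambda=\lambda_E$ and $\alpha_1=\alpha=\mu-s/\cosh\xi$, where $\sinh\xi=\min(\sinh\xi_0/n,\sinh\xi_1)$. Then $\alpha\le1/\mu<1$, and (\ref{kappa}) gives
\[
\kappa=qs\tanh^2\xi,\qquad \alpha-\lambda=\frac{\kappa\cosh\xi}{q},\qquad |\alpha'(n)|\le\frac{\kappa}{qn\cosh\xi}.
\]
With $y=\sqrt{P_1}\le1$, equations (\ref{cs}), (\ref{key}) and (\ref{Vdot}) yield
\[
\dot V\le\gamma\kappa\,(2y_0y-y^2+\beta y^3),\qquad y_0=\frac{|k|n\cosh\xi}{\Gamma},\qquad\beta=\frac{2|k|}{\Gamma\cosh\xi}.
\]
Since $\beta y\le2\varepsilon$, the cubic decreases for $y>y_0/(1-3\varepsilon)$. For smaller $y$ we use $\beta y_0\le2\varepsilon^2$ to get $\beta y\le2\varepsilon^2/(1-3\varepsilon)=1-1/\sigma$. The cubic is then at most $2y_0y-y^2/\sigma\le\sigma y_0^2$.

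Finally, $\gamma\kappa y_0^2=(2/C)n^2\sinh^2\xi\,|k|^2/\gamma\le E|k|^2/\gamma$. Hence $\eta\le\sigma EA+\int\lambda_E\,dn$, and minimization over $E$ completes the proof.

\section{Pulse analysis}

\subsection{Optimal low-power pulses}

We keep the pump at its maximum, set all detunings to zero and use the flat-top PA pulse
\begin{equation}
k^2(t)=\frac{k_0^2}{2}\left[\tanh\frac t\tau-\tanh\frac{t-T}\tau\right].\label{env}
\end{equation}
It has $k<k_0$, $|\dot k/k|\le1/\tau$ and $A=k_0^2T/\gamma$. With $\xi_0$ fixed by (\ref{Axi}), let
\begin{eqnarray}
\xi=\xi_0+\frac{2\sinh\xi_0}{\Gamma}\int_{-\infty}^tk^2dt',\qquad n=\frac{\sinh\xi_0}{\sinh\xi},\label{slow1}\\
y=\frac{kn\cosh\xi}{\Gamma},\qquad w=\frac{kn-\gamma y-\dot y}{p}.\label{slow2}
\end{eqnarray}
These functions solve (\ref{real}) exactly, and (\ref{dump}) gives the dump pulse. Define
\begin{eqnarray*}
\nu=\frac1\tau+\frac{2k_0^2}\Gamma,\qquad S=\tau\left(\frac{\Gamma}{\cosh\xi_0}-\gamma\right),\\
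\chi=\frac{(\gamma_e+\nu)(\Gamma-\gamma+\nu)+\Gamma\nu+2\nu^2}{p^2}.
\end{eqnarray*}
Appendix B proves that if $S>1$, $\chi<1$ and $(\xi_1-\xi_0)\tau\le T$, then $wF>0$ and
\begin{equation}
1-\eta\le[1-\Phi(A)]\left(1+\frac{\nu^2}{C\gamma^2}\right),\qquad d\le\frac{p(1+\chi)}{\sqrt{(1-\chi)(S-1)}}.\label{guar}
\end{equation}

The choice $\delta_m=0$ was found to be poor in \cite{Rtype}, where the other detunings follow the quasi-dark-state condition. Once that condition is dropped, full resonance is optimal in the sense of theorems 1 and 2. A small population is deliberately kept in $|e\rangle$, and its loss is traded against the loss from $|m\rangle$.

\subsection{Application to KRb}

We use the parameters of \cite{Rtype}: $\gamma_m=3\times10^4$ s$^{-1}$, $\gamma_e=10^7$ s$^{-1}$ and $\Omega_p^0=6\times10^7$ s$^{-1}$. They give $C=3000$, $\xi_1=4.003$, $\Gamma=1.643\times10^6$ s$^{-1}$ and $\eta_\infty=0.9641$. All our numbers are evaluations of the formulas above.

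The pulses of \cite{Rtype} have $\Omega_{PA}^0=4\times10^5$ s$^{-1}$ and $\Omega_d^0=10^7$ s$^{-1}$. Their PA field is not switched off, so we count its fluence up to $t=240\ \mu$s, when the dump has fallen below 2\% of its peak. This corresponds to $150\ \mu$s at full intensity, that is, $A=100$.

\begin{table}[h]
\caption{\label{tab}Efficiency guaranteed by (\ref{guar}) with $\tau=46\ \mu$s, and the upper bound of theorem 3, both rounded outwards. Intensities use the conversion of \cite{Rtype}.}
\begin{center}
\begin{tabular}{cccccc}
\hline
$I_{PA}$ (W/cm$^2$)&$T$ (ms)&$A$&$\xi_0$&guaranteed&upper bound\\
\hline
513&0.15&100&0.793&0.900&0.902\\
256&0.15&50&1.211&0.855&0.857\\
32&2.4&100&0.793&0.900&0.901\\
513&1.5&1000&0.107&0.956&0.957\\
\hline
\end{tabular}
\end{center}
\end{table}

In every row of table \ref{tab}, $S>39.9$ and $\chi<0.02$, so $\Omega_d<10^7$ s$^{-1}$. None of the three lasers therefore exceeds its peak in \cite{Rtype}. The first row reaches 90\% at the original fluence, and the second reaches the original efficiency at half the intensity. The third row has $\Omega_{PA}^0=10^5$ s$^{-1}$, for which at most 30\% was reported over the pulse widths examined in \cite{Rtype}. A longer pulse restores 90\%.

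If the PA peak is unrestricted, $A=100$ corresponds to $u\approx3.45$ and $\alpha\approx0.9898$, well within the range $u\le333$ of theorem 1. The exact maximum is $\Psi=0.904$. The pulse (\ref{fast1})--(\ref{fast2}) attains it with a peak $\Omega_{PA}\approx3\times10^6$ s$^{-1}$ and an equivalent width of $2.7\ \mu$s, and (\ref{dfast}) gives $\Omega_d\le10^8$ s$^{-1}$. At this fluence, therefore, little is lost by working at low power.

Equation (\ref{hb}) also explains the advantage over a $\Lambda$-type transfer through $|e\rangle$. At equal efficiency and duration, with weak PA and both schemes optimized, the saving in $\Omega_{PA}^2$ is at most $\gamma_e/\gamma_m\approx333$. The factor of about 250 estimated in \cite{Rtype} is consistent with this limit.

\section{Summary}

We have obtained the maximum yield of $R$-type atom-molecule conversion at a given PA fluence, and resonant pulses that attain it. For weak PA, the optimum of any network of decaying levels follows from one convex program and one integral. For the $R$-type scheme this optimum is elementary, and at the KRb parameters it fixes the best finite-power efficiency to within 0.2 percentage points.

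Some questions remain open. For $u>\gamma_e/\gamma_m$ we have shown only that $\Psi$ is an upper bound, and at intermediate PA peaks the optimum is bracketed rather than determined. Our pulses assume a uniform mean field, known parameters and stable ground-state molecules. Their sensitivity to inhomogeneity, inelastic collisions and dissociation into noncondensate modes has not been analysed here.

\appendix
\section{Attaining $\Phi(A)$ in an arbitrary network}

We first choose a stationary point for each value of $n$. For $0\le\lambda<\eta_\infty$ the supremum in (\ref{h}) is attained, because $Q\ge0$ confines the variables to a compact set. A maximizer has $Q=h+\lambda I_0$ and $h\le Q\le I_0\le2$. It also has $I_0=-h'(\lambda)$ wherever the derivative exists, which is everywhere except at countably many points.

For $0<E<f(1)h(0)$, define $n_E$ by $f(n_E)h(0)=E$. On $(n_E,1]$ the function $\lambda_E$ is strictly increasing. Choose a maximizer at each $\lambda_E(n)$, and let
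\[
A_E=\int_{n_E}^1\frac{dn}{f(n)I_0(n)} .
\]
Since $I_0\ge E/f(1)$, dominated convergence shows that $A_E$ is continuous. It tends to zero as $n_E\to1$, and it diverges as $E\to0$ because $I_0\le2$. We can therefore choose $E$ with $A_E=A$. Using $h(\lambda_E)=E/f$, we obtain
\begin{equation}
\int_{n_E}^1\frac{Q}{I_0}\,dn=\int_0^1\lambda_E\,dn+EA\ge\Phi(A).\label{yield}
\end{equation}

Next we make this profile smooth. By convexity of $h$, both $I_0(n)$ and $Q(n)$ are monotone, so both integrals can be approximated by step profiles. Join the steps smoothly by convex combinations, extend the profile as a constant below $n_E$, and mix in a small amount of the interior point of section 3.2. The result is a smooth profile of balanced interior points with $Q>0$. Its two integrals are arbitrarily close to those above.

Now take $k$ from (\ref{env}) with $k_0^2T=\gamma A$, and set
\[
\rho=\frac{k^2f(n)}{\gamma},\qquad \dot n=-\rho I_0(n),\qquad P_j=\rho X_j(n),\qquad J_0=\rho I_0(n).
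\]
For a fixed profile, $\dot P_j/\rho=O(1/\tau+k_0^2)$ uniformly in time. Let $J_{ij}$ be $\rho I_{ij}$ plus a correction that carries the current $-\dot P_j$ from each level $j$ to level $L$ along a spanning tree. Put $J_g=\rho Q-\sum_j\dot P_j$. Then (\ref{bal}) holds exactly.

For large $\tau$ and small $k_0$, the strict inequalities (\ref{cs}) persist, and $J_g/\rho$ lies between two positive constants. Equation (\ref{inv}) then gives admissible resonant pulses whose PA amplitude does not exceed (\ref{env}). Since $P_j(\pm\infty)=0$, the yield is $\int\rho Q\,dt=\int(Q/I_0)\,dn$, which is arbitrarily close to (\ref{yield}).

Finally, $\dot\rho\le2\rho/\tau$ implies $\int_{-\infty}^t\rho\,dt'\ge\tau\rho/2$. Hence $d^2=J_g^2/(4P_LZ)=O(1/\tau)$, and the dump can be made arbitrarily weak.

\section{Estimates for the low-power pulses}

Put $B_0=\Gamma/\cosh\xi-\gamma$, $\ell=\dot y/y$ and $B=B_0-\ell$, so that $w=By/p$. The function $B_0$ is positive and decreasing on $[\xi_0,\xi_1]$. From (\ref{env})--(\ref{slow2}),
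\begin{eqnarray*}
\frac{\dot k}{k}=-\frac1{2\tau}\left[\tanh\frac t\tau+\tanh\frac{t-T}\tau\right],\\
\ell=\frac{\dot k}k-m,\qquad m=\frac{2nk^2}{\Gamma\cosh\xi},\\
\dot m=2m\frac{\dot k}{k}-m^2\cosh2\xi,\qquad \dot B_0=-2nk^2\tanh^2\xi .
\end{eqnarray*}
These relations give $|\ell|\le\nu$, $|\dot\ell|\le2\nu^2$ and $|\dot B_0|\le\Gamma\nu$.

We first show that $B>0$. The envelope obeys $\tau\dot k/k\le(1+e^{2t/\tau})^{-1}$ and $\int_{-\infty}^tk^2dt'\le(k_0^2\tau/2)\ln(1+e^{2t/\tau})$. Combining them and using $(\xi_1-\xi_0)\tau\le T$, we find
\[
\tau\ell\le\exp\left[-\frac{2T(\xi-\xi_0)}{\tau(\xi_1-\xi_0)}\right]\le e^{-2(\xi-\xi_0)} .
\]
On the other hand, $-d\ln B_0/d\xi=\tanh\xi/(1-q^{-1}\cosh\xi)$ is increasing and equals $2q^2/(q^2+1)<2$ at $\xi_1$. Hence $e^{-2(\xi-\xi_0)}\le B_0(\xi)/B_0(\xi_0)$, that is, $\ell\le B_0/S$. For $S>1$ this gives both $B>0$ and $B\ge(S-1)\ell$.

Next, $F=(y/p)[p^2-(\gamma_e+\ell)B-\dot B]$ and $B\le\Gamma-\gamma+\nu$. Therefore $|F/(py)-1|\le\chi<1$, so $wF>0$ and
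\[
z^2\ge(1-\chi)\int_{-\infty}^t2By^2dt'\ge(1-\chi)(S-1)y^2 .
\]
This proves the bound on $d$ in (\ref{guar}).

The populations of $|m\rangle$ and $|e\rangle$ vanish at both ends, so
\[
1-\eta=n(\infty)+2\gamma\int y^2dt+\frac2{C\gamma}\int(B_0y-\dot y)^2dt .
\]
Without the terms containing $\dot y$, the right side is the loss of the stationary profile (\ref{par}). By (\ref{yield}) and (\ref{PhiR}) it equals $1-\Phi(A)$, and in particular $2\gamma\int y^2dt\le1-\Phi$. The cross term is $(2/C\gamma)\int\dot B_0y^2dt\le0$. The last term is $(2/C\gamma)\int\ell^2y^2dt\le\nu^2(1-\Phi)/(C\gamma^2)$. This proves the bound on $\eta$ in (\ref{guar}).

\end{document}
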